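\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Cartier divisors and scaled lines]{Cartier boundary divisors on the \\ moduli space of scaled lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nguyen, Woodward and Ziltener
that determines the relations on Cartier boundary divisors in the
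moduli space of stable scaled marked lines. Relations are obtained from
the argument principle, and Cartier divisors from the common poles of
differences of markings. The proof uses neither toric geometry nor the
combinatorics of trees, and it gives explicit generators over the
integers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Configurations of $n$ distinct points on the affine line, taken up to
translation, have a compactification $\ol{M}_{n,1}(\bA)$ by {\em stable
scaled lines}. It originates in Ziltener \cite{zilt}, and Ma'u-Woodward
\cite{mw} realized it as a projective variety which complexifies
Stasheff's multiplihedron. Nguyen-Woodward-Ziltener \cite{nwz} used it
to define {\em morphisms of CohFT algebras}, imposing one splitting
identity for each Cartier divisor supported on the boundary. The variety
is singular for $n \ge 4$, so one has to know which boundary divisors
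are Cartier. The difficulty lies with those of {\em type II}, which are
indexed by partitions of the set of markings. The answer
\cite[Theorem 5.1]{nwz} is that the linear relations among the
coefficients of such Cartier divisors form the kernel of the incidence
map from partitions to their blocks.

The proof in \cite[Sections 4, 5]{nwz}, the only one known to us, treats
the toric chart of every colored tree. It finds the cone of the chart
and its rays by inductions on the tree, matches the rays with
partitions, and computes the local lattice of Cartier divisors. A
further induction, using four-term relations, shows that the local
relations generate the whole kernel.

In this paper we replace these steps with two observations. First, for
each partition there is a compact torus of configurations which bounds
several explicit holomorphic disks, each crossing the boundary once.
Comparing winding numbers gives a closed formula for every coefficient
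of a Cartier divisor in terms of those whose partitions have at most one
non-singleton block. Second, for fixed $i$ the functions $1/(z_i - z_k)$
are locally ordered by divisibility, so any set of them cuts out a
Cartier divisor. These divisors generate all solutions of the formula.
The only input is the construction of the moduli space in \cite{mw}; in
particular we do not need its normality.

The simplest cases of our formula are four-term relations of
\cite[Section 5]{nwz}, and the degeneration from which we derive it is
modelled on the tree used there. The winding numbers are a topological
substitute for the classical description of toric Cartier divisors by
linear functions on cones, see Fulton \cite[Section 3.3]{fulton}. Local
comparability of the differences is a familiar feature of the wonderful
models of De Concini-Procesi \cite{dcp}. The moduli space has since been
studied through its equations by Ilin-Kamnitzer-Li-Przytycki-Rybnikov
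\cite{iklpr}, and through a small resolution by Zahariuc \cite{zah}.
Cartier divisors on related singular spaces are described by
Kennedy-Hunt, Nabijou, Shafi and Zheng \cite{knsz} for logarithmic maps,
and by Porcher \cite{porcher}, with a similar additivity condition, for
matroid Schubert varieties.

\section{Scaled lines and their coordinates}

In this section we fix notation and state what is needed from
\cite{mw}. Let $n \ge 2$ and $I = \{1,\ldots,n\}$. Write $\PP(I)$ for
the set of non-empty subsets of $I$, and $\Par(I)$ for the set of
partitions of $I$ into at least two blocks. A partition {\em separates}
$i$ and $j$ if they lie in different blocks. Let
$$ M = M_{n,1}(\bA) = \{ z \in \C^n \mid z_i \neq z_j \text{ for } i \neq j \}/\C , $$
where $\C$ acts by translation, and let $X = \ol{M}_{n,1}(\bA)$ be the
moduli space of stable scaled $n$-marked lines.

\begin{definition} {\rm (Coordinates and adapted pairs)}
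\begin{enumerate}
\item The {\em coordinates} on $M$ are the differences
$z_{ij} = z_i - z_j$ and the cross-ratios of the points
$z_0 = \infty, z_1, \ldots, z_n$, that is, the functions
$$ z_{ij}, \qquad \frac{z_{ij}}{z_{ik}}, \qquad
   \frac{z_{ij} z_{kh}}{z_{ik} z_{jh}}
   \qquad (i,j,k,h \in I \text{ distinct}). $$
\item A pair $(a,b) \in \C^n \times \C^n$ is {\em adapted} to
$P \in \Par(I)$ if, for $i \neq j$, we have $a_i \neq a_j$ when $P$
separates $i$ and $j$, and $a_i = a_j$, $b_i \neq b_j$ when it does not.
Such a pair defines a stable scaled line $C(a,b)$ as follows. The root
component is $\P^1$, with infinite scaling and $z_0 = \infty$. One
scaled affine line is attached to it for each block. The line for the
block of $i$ is attached at $a_i$ and carries the $i$-th marking at
$b_i$.
\end{enumerate}
\end{definition}

\begin{proposition} \label{mw} \cite[Section 10]{mw}
{\rm (The moduli space as a projective variety)}
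The space $X$ is a projective variety containing $M$ as a dense open
subset. The coordinates extend to morphisms $X \to \P^1$, which together
embed $X$ as a closed subvariety of a product of projective lines. The
boundary $X - M$ is the union of the following prime divisors.
\begin{enumerate}
\item {\rm (Type I)} For each $T \subset I$ with $|T| \ge 2$, the
closure of the locus of two-component curves on which the markings in
$T$ lie on a bubble with zero scaling. On this locus every $z_{ij}$ is
finite.
\item {\rm (Type II)} For each $P \in \Par(I)$, the closure $D_P$ of the
locus of curves $C(a,b)$ with $(a,b)$ adapted to $P$. At $C(a,b)$ the
value of $z_{ij}$ is $\infty$ if $P$ separates $i$ and $j$, and
$b_i - b_j$ otherwise. The cross-ratios are those of the underlying
nodal curve, that is, the limits as $\tau \to 0$ of the cross-ratios of
$a + \tau b$.
\end{enumerate}
\end{proposition}

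\noindent Reviews of this material can be found in \cite[Section 2]{nwz}
and \cite[Section 2.1]{zah}.

A {\em boundary divisor of type II} is a Weil divisor
\begin{equation} \label{D}
D = \sum_{P \in \Par(I)} l(P) D_P, \qquad l \in \Z^{\Par(I)} .
\end{equation}
It is {\em Cartier} if it is the divisor of a rational section of a line
bundle. In that case every point of $X$ has a Zariski neighborhood on
which $D$ is the divisor of a rational function, called a {\em local
equation}. A local equation is a unit at every smooth point outside the
support of $D$.

\section{Local equations of boundary divisors}

In this section we find the constraint that local equations place on the
coefficients in \eqref{D}. We first check that each coefficient can be
measured along an explicit arc.

\begin{lemma} \label{arc} {\rm (Transverse arcs)}
Let $(a,b)$ be adapted to $P \in \Par(I)$.
\begin{enumerate}
\item The variety $X$ is smooth at $C(a,b)$. Near this point the
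boundary consists of $D_P$ alone, and $1/z_{ij}$ is a local equation of
$D_P$ whenever $P$ separates $i$ and $j$.
\item The arc $z = a/\tau + b$ extends holomorphically to $\tau = 0$,
with value $C(a,b)$. If $f$ is a local equation of \eqref{D} at this
point, then $f(a/\tau + b)$ has order $l(P)$ at $\tau = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a,b)$ vary among the pairs adapted to $P$, and put
$z = a/\tau + b$. Then
\begin{equation} \label{diff}
z_{ij} = \frac{a_i - a_j + \tau (b_i - b_j)}{\tau}
\qquad \text{resp.} \qquad z_{ij} = b_i - b_j
\end{equation}
if $P$ does resp.\ does not separate $i$ and $j$. Near $\tau = 0$ each
coordinate is thus a unit times a power of $\tau$. Hence
$(\tau,a,b) \mapsto z$ extends across $\tau = 0$ as a morphism to $X$,
and by Proposition \ref{mw} it sends $(0,a,b)$ to $C(a,b)$.

Choose a representative in each block, and let $p,q$ be two of them.
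Without changing the curve $C(a,b)$ we may normalize $a_p = 1$,
$a_q = 0$, and $b_s = 0$ for every representative $s$. The normalized
triples $(\tau,a,b)$ form an open subset of an affine space. On them our
map has the birational inverse
$$ \tau = 1/z_{pq}, \qquad a_s = z_{qs}/z_{qp}, \qquad b_i = z_{is}, $$
where $s$ represents the block of $i$. By Proposition \ref{mw} these
functions are regular at $C(a,b)$. The normalized triples therefore give
a chart there, in which the boundary is $\{ \tau = 0 \}$. Together with
\eqref{diff} this proves (1). For (2), note that by (1) the function $f$
is $z_{pq}^{-l(P)}$ times a unit, and that $z_{pq}$ has a simple pole
along the arc.
\end{proof}

For a non-empty proper subset $S \subset I$, let $P_S$ be the partition
consisting of $S$ and singletons. Let $P_0$ be the partition into
singletons, so that $P_S = P_0$ when $|S| = 1$.

\begin{proposition} \label{block} {\rm (Block relation)}
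If the divisor \eqref{D} is Cartier, then for every $P \in \Par(I)$,
\begin{equation} \label{rel}
l(P) - l(P_0) = \sum_{S \in P} \big( l(P_S) - l(P_0) \big) .
\end{equation}
\end{proposition}

\begin{proof}
Write $P = \{S_1,\ldots,S_r\}$. For $R > 2n$ let
$$ \Omega_R = \{ (w_0,\ldots,w_r) \in \C^{r+1} \mid
   R < |w_k| < |w_0|/R \ \text{ for } k = 1,\ldots,r \} . $$
To $w \in \Omega_R$ we assign the configuration
$$ z_i(w) = k\, w_0 + i\, w_k \qquad (i \in S_k). $$
Since $|i\, w_k| < |w_0|/2$, these points are distinct.

We claim that $z(\Omega_R)$ shrinks to a single point $x \in X$ as
$R \to \infty$. For $i \in S_k$ and $j \in S_{k'}$, the difference
$z_{ij}$ equals $(i-j) w_k$ if $k = k'$, and $(k-k') w_0 (1 + O(1/R))$
otherwise. So all differences tend to $\infty$. Each cross-ratio is
asymptotic to a non-zero constant times $N/N'$, where $N$ resp.\ $N'$ is
the monomial in the small quantities $w_k/w_0$ contributed by its
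numerator resp.\ denominator. Every factor of the numerator shares an
index with every factor of the denominator. Hence either one of $N,N'$
is $1$, or both are powers of the same $w_k/w_0$. In either case $N/N'$
has a limit in $\P^1$, which proves the claim.

Let $f$ be a local equation of $D$ on a neighborhood $U$ of $x$. Take
$R$ so large that $U$ contains the closure of $z(\Omega_R)$ in the
classical topology. Since $z(\Omega_R) \subset M$, the function
$g = f \circ z$ is holomorphic and nowhere zero on $\Omega_R$. Fix
$w \in \Omega_R$. Rotating the entries of $w$ independently sweeps out a
torus in $\Omega_R$, on whose fundamental group $g$ induces a
homomorphism
$$ (d_0,\ldots,d_r) : \Z^{r+1} \to \pi_1(\C^\times) = \Z . $$

For $A \subset \{1,\ldots,r\}$, let $P^A$ be obtained from $P$ by
breaking the blocks $S_k$, $k \in A$, into singletons. For
$0 < |\tau| \le 1$, let $w^A(\tau) \in \Omega_R$ be obtained from $w$ by
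dividing $w_0$ and the $w_k$, $k \in A$, by $\tau$. Then
$z(w^A(\tau)) = a/\tau + b$, where for $i \in S_k$,
$$ (a_i,b_i) = \begin{cases}
   (k\, w_0 + i\, w_k,\ 0) & \text{if } k \in A, \\
   (k\, w_0,\ i\, w_k) & \text{if } k \notin A . \end{cases} $$
This pair is adapted to $P^A$, and the limit $C(a,b)$ of the arc lies in
$U$. By Lemma \ref{arc}, $g(w^A(\tau))$ has order $l(P^A)$ at
$\tau = 0$. It has no other zero or pole in the closed unit disk, and
the circle $|\tau| = 1$ maps into our torus. The argument principle
gives
$$ l(P^A) = - d_0 - \sum_{k \in A} d_k . $$
Now $P^A$ is $P$ if $A$ is empty, $P_0$ if $A = \{1,\ldots,r\}$, and
$P_{S_k}$ if $A$ omits only $k$. Thus $l(P_{S_k}) - l(P_0) = d_k$ and
$l(P) - l(P_0) = d_1 + \cdots + d_r$, which is \eqref{rel}.
\end{proof}

\section{Global description of Cartier boundary divisors}

In this section we show that the block relations are the only
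constraints, and deduce the theorem. For $m \in \Z^{\Par(I)}$ and $D$ as
in \eqref{D}, put $\langle m, D \rangle = \sum_P m(P)\, l(P)$. Following
\cite{nwz}, call $m$ a {\em relation} if $\langle m, D \rangle = 0$ for
every Cartier boundary divisor $D$ of type II, and define
$$ t : \Z^{\Par(I)} \to \Z^{\PP(I)}, \qquad
   (tm)(S) = \sum_{P \ni S} m(P) . $$
For $S \in \PP(I)$ let $E_S = \sum_{P \ni S} D_P$ be the sum of the
divisors whose partitions have $S$ as a block. Thus $E_I = 0$, and
\begin{equation} \label{pair}
(tm)(S) = \langle m, E_S \rangle .
\end{equation}

\begin{theorem} \label{main} {\rm (Cartier boundary divisors and their relations)}
The relations on Cartier boundary divisors of type II are exactly the
elements of $\ker t$. Moreover, for a divisor $D$ as in \eqref{D} the
following are equivalent:
\begin{enumerate}
\item[(a)] $D$ is Cartier;
\item[(b)] the block relation \eqref{rel} holds for every $P \in \Par(I)$;
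\item[(c)] $D$ is an integer combination of the divisors $E_S$;
\item[(d)] $\langle m, D \rangle = 0$ for every $m \in \ker t$.
\end{enumerate}
\end{theorem}

\noindent The first assertion is \cite[Theorem 5.1]{nwz}, whose proof
also gives the equivalence of (a) and (d).

\begin{example}
The block relation is vacuous unless $P$ has at least two non-singleton
blocks, so there is no condition for $n \le 3$. For $n = 4$ the three
partitions into pairs give
$$ l(ij|kh) + l(i|j|k|h) = l(ij|k|h) + l(i|j|kh), $$
which are the three relations listed in \cite[Section 5]{nwz}.
\end{example}

\begin{lemma} \label{ES} {\rm (Divisors with a prescribed block)}
Each $E_S$ is Cartier.
\end{lemma}

\begin{proof}
We may assume $S \neq I$. Fix $i \in S$, and let $Z$ be the
scheme-theoretic intersection of the fibers $z_{ik}^{-1}(\infty)$,
$k \notin S$. At a point $x \in Z$ its ideal is generated by the
functions $1/z_{ik}$, $k \notin S$. The quotient of two of these is a
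coordinate, hence a morphism to $\P^1$, so either it or its reciprocal
is regular at $x$. The generators are therefore totally ordered by
divisibility, and one of them generates the ideal. Thus $Z$ is an
effective Cartier divisor.

By Proposition \ref{mw}, the components of $Z$ are the $D_P$ for which
$P$ separates $i$ from every $k \notin S$, that is, for which the block
of $i$ is contained in $S$. Each has multiplicity one by Lemma
\ref{arc}. Hence
$$ Z = \sum_{T \,:\, i \in T \subset S} E_T , $$
and the lemma follows by induction on $|S|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{block} shows that (a) implies (b). Every partition has
exactly one block containing $1$, so (b) can be rewritten as
$$ D = l(P_0) \sum_{S \ni 1} E_S
     + \sum_{S \neq I} \big( l(P_S) - l(P_0) \big) E_S , $$
which gives (c). By Lemma \ref{ES}, (c) implies (a).

The $E_S$ therefore generate the group of Cartier boundary divisors of
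type II. So $m$ is a relation if and only if
$\langle m, E_S \rangle = 0$ for all $S$, which by \eqref{pair} means
$tm = 0$. This proves the first assertion, and that (a) implies (d).
Finally, by Proposition \ref{block} each equation \eqref{rel} has the
form $\langle m_P, D \rangle = 0$ for a relation $m_P$. Then
$m_P \in \ker t$, so (d) implies (b).
\end{proof}

\begin{remark} {\rm (Free coefficients)}
By (b), the coefficients $l(P_0)$ and $l(P_S)$, $2 \le |S| \le n-1$, of
a Cartier divisor may be arbitrary integers, and they determine all the
others. The group of Cartier boundary divisors of type II is therefore
free of rank $2^n - n - 1$, with a basis consisting of $\sum_P D_P$ and
the $E_S$ with $2 \le |S| \le n-1$.
\end{remark}

\end{document}
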